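\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssp}{\mathfrak{sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short classification of homogeneous $G_2$-spaces]{A short classification of compact homogeneous spaces with invariant $G_2$-structures}
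\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the L\^e--Munir classification of effective homogeneous spaces $G/H$, with $G$ compact and connected, that carry an invariant $G_2$-structure or $\tilde G_2$-structure. The group $H$ may be disconnected. The proof rests on a linear relation among the isotropy weights and on an orientation argument. It needs neither the list of subalgebras of $\g_2$ nor a case-by-case computation of normalizers. It gives necessary and sufficient conditions and corrects the known list: eleven pairs $(G,H)$, rather than seven, admit an invariant $G_2$-structure but no invariant $\tilde G_2$-structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a homogeneous space the differential equations of $G_2$-geometry become algebraic. Lists of homogeneous spaces with invariant $G_2$-structures are therefore used in the study of $Spin(7)$-metrics of cohomogeneity one \cite{Re}, of supergravity backgrounds \cite{ACT} and of $G_2$-structures with torsion \cite{FMR}.

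Friedrich, Kath, Moroianu and Semmelmann \cite{FKMS} found the simply connected homogeneous nearly parallel $G_2$-manifolds. Reidegeld \cite{Re} determined the compact spaces $G/H$ with an invariant $G_2$-structure up to coverings, for connected $H$. L\^e and Munir \cite[Theorems 3.2.1 and 4.2.1]{LM} treated the effective pairs $(G,H)$ themselves, with $H$ possibly disconnected, both for $G_2$ and for its split form $\tilde G_2$. The last two papers start from Dynkin's description of the subalgebras of $\g_2$. In \cite{LM} the normalizer of each connected isotropy group is then computed by a separate argument. Alekseevsky, Chrysikos and Taghavi-Chabert \cite{ACT} later listed all homogeneous $7$-manifolds of compact groups up to coverings, and they refer to \cite{LM,Re} for the invariant $G_2$-structures.

Here we solve the full problem of \cite{LM} by a shorter argument; see Theorems \ref{thm:main} and \ref{thm:split}. The tables of \cite{LM} cannot be proved exactly as printed. For example, they omit $SO(5)/(SO(3)\times\Z_3)$, which has an invariant $G_2$-structure. We prove the corrected statements, together with their converses.

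A $3$-form on a $7$-dimensional real vector space is \emph{definite} (resp.\ \emph{indefinite}) if in some basis it is the form $\phi$ (resp.\ $\tilde\phi$) of Definition \ref{def:forms}. A \emph{$G_2$-structure} (resp.\ \emph{$\tilde G_2$-structure}) is a differential $3$-form that is definite (resp.\ indefinite) at each point. Invariant structures on $G/H$ thus correspond to $H$-invariant forms of these types on $\g/\h$.

Section 2 contains criteria for a compact group to lie in $G_2$ or in $\tilde G_2$. In section 3 we classify the spaces with an invariant $G_2$-structure. In section 4 we select those with an invariant $\tilde G_2$-structure and compare the result with \cite{LM}.

The method consists of three observations.
\begin{enumerate}
\item A compact connected group lies in $G_2$ exactly when its weights are $0,\pm a,\pm b,\pm c$ with $a+b+c=0$. This replaces Dynkin's list.
\item The group $H$ preserves the orientations of $\g$ and of $\g/\h$, hence that of $\h$. If $\h$ is non-abelian of rank $2$, this forces $H$ to be connected, whatever $G$ is. In the other cases of positive rank it leaves only a centralizer or a Weyl group to inspect. This replaces the normalizer computations.
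\item The compact subgroups of $\tilde G_2$ are, up to conjugacy, the closed subgroups of $G_2$ that commute with an involution of $G_2$. So one classification serves for both groups.
\end{enumerate}
The first observation and its proof are a special case of Chenevier's \cite[Theorem A]{Ch}. The third restates the classical fact that $SO(4)$ is maximal compact in $\tilde G_2$, on which \cite{LM} also relies. Bounding $\g$ by parity and by the zero weight space, and comparing weights in individual cases, are ideas found in \cite{Re,LM}. The order of the steps, from Lie algebras to components to central quotients, is that of \cite{LM}.

Besides the four classical facts (F1)--(F4) stated in section 2, we use only textbook theory of compact groups \cite{BtD}: maximal tori, roots, characters, the simple algebras of rank at most $3$, the representations of $\su(2)$, and the smallest representations of $\su(3)$ and $\g_2$.

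\section{Compact subgroups of $G_2$ and $\tilde G_2$}

\subsection{The group $G_2$ and its weights}

\begin{definition}\label{def:forms}
On $\R^7=\R\oplus\C^3$, with coordinates $t$ and $z_r=x_r+iy_r$, put
\[
\phi_0=dt\wedge dx_1\wedge dy_1,\qquad
\phi_1=dt\wedge(dx_2\wedge dy_2+dx_3\wedge dy_3)+\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3).
\]
The groups $G_2$ and $\tilde G_2$ are the stabilizers in $GL(7,\R)$ of $\phi=\phi_0+\phi_1$ and $\tilde\phi=\phi_0-\phi_1$.
\end{definition}

For the following facts see \cite[\S2]{Br} and \cite[Chapter IV, \S10]{LaM}.
\begin{itemize}
\item[(F1)] $G_2$ is a compact connected simple subgroup of $SO(7)$ of rank $2$. It is transitive on $S^6$, and the stabilizer of $(1,0)\in\R\oplus\C^3$ is $SU(3)$.
\item[(F2)] Let $S$ be the real $8$-dimensional spin module of $Spin(7)$. The stabilizer of any non-zero vector of $S$ projects onto a conjugate of $G_2$ in $SO(7)$.
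\end{itemize}
By (F1) the diagonal torus $T\subset SU(3)$ is a maximal torus of $G_2$. Hence every element of $G_2$ has eigenvalues
\begin{equation}\label{eq:eigen}
1,\ u_1^{\pm1},\ u_2^{\pm1},\ u_3^{\pm1}\qquad\text{with}\quad u_1u_2u_3=1 .
\end{equation}
Since $SU(3)$ is transitive on $S^5$, the subgroup of $G_2$ fixing two independent vectors is conjugate to $SU(2)$. The formula for $\phi$ also shows that $G_2$ contains the involution
\[
\sigma(t,z)=(-t,\bar z).
\]

If a compact connected group acts on a $7$-dimensional real vector space, the weights of a maximal torus have the form $0,\pm a,\pm b,\pm c$. The \emph{weight triple} $(a,b,c)$ is defined up to order and signs. We call it \emph{balanced} if $a\pm b\pm c=0$ for some choice of signs.

\begin{lemma}[cf.\ {\cite[Theorem A]{Ch}}]\label{lem:weights}
A compact connected Lie group $K$ acting linearly on $V\cong\R^7$ preserves a definite form if and only if its weight triple is balanced.
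\end{lemma}

\begin{proof}
The condition is necessary because every torus in $G_2$ is conjugate into $T$. Conversely, let $a+b+c=0$. We may assume $K\subset SO(7)$. Let $K'$ be the identity component of its preimage in $Spin(7)$. The weights of $K'$ on $S$ are $\frac12(\pm a\pm b\pm c)$, that is, $0,0,\pm a,\pm b,\pm c$. So the $K'$-modules $S$ and $\R\oplus V$ have the same character and are isomorphic. Thus $K'$ fixes a non-zero spinor, and (F2) applies.
\end{proof}

\subsection{The group $\tilde G_2$ and involutions}

We need two more facts; see \cite[\S2, Theorem 2]{Br} for the first, and \cite[\S1]{BH}, \cite{Bo} for the second.
\begin{itemize}
\item[(F3)] $\tilde G_2$ preserves the quadratic form $t^2+|z_1|^2-|z_2|^2-|z_3|^2$.
\item[(F4)] If a real algebraic group $A\subset GL(n,\R)$ is stable under transposition, then each compact subgroup of $A$ is conjugate in $A$ to a subgroup of $A\cap O(n)$.
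\end{itemize}

\begin{lemma}\label{lem:split}
A compact group $K\subset GL(7,\R)$ preserves an indefinite form if and only if it is conjugate to a subgroup of $G_2$ that commutes with an element of order $2$ of $G_2$. In that case $K$ has an invariant subspace of dimension $3$.
\end{lemma}

\begin{proof}
Let $\tau(t,z)=(t,z_1,-z_2,-z_3)$. The three involutions in $T$ are conjugate in $SU(3)$, so every involution of $G_2$ is conjugate to $\tau$. The eigenspaces of $\tau$ give a splitting $\R^3\oplus\R^4$ for which $\phi_0$ and $\phi_1$ have bidegrees $(3,0)$ and $(1,2)$. A map commuting with $\tau$ therefore preserves $\phi$ if and only if it preserves $\tilde\phi$. Hence $\tau$ lies in both $G_2$ and $\tilde G_2$, and it has the same centralizer in both.

By (F3), $g^{\top}=\tau g^{-1}\tau$ for $g\in\tilde G_2$. So $\tilde G_2$ is stable under transposition, and $\tilde G_2\cap O(7)$ is this common centralizer. Now apply (F4).
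\end{proof}

\section{Homogeneous spaces with invariant $G_2$-structures}

From now on $G$ is a compact connected Lie group acting effectively on a $7$-manifold $G/H$. Let $H^0$ be the identity component of $H$, and let $\rho$ be the representation of $H$ on $V=\g/\h$. An isometry of a connected manifold is determined by its value and differential at one point, so $\rho$ is faithful. Consequently $\h$ contains no non-zero ideal of $\g$, and $H$ is isomorphic to its image $\Ad H$ in the adjoint group $\Ad G$.

\subsection{Reduction to a relation among roots}

We identify $\su(2)=\ssp(1)$ with the imaginary quaternions, and embed it in $\su(3)$ as the upper left block. Let $\fd\subset\su(3)$ and $D\subset PSU(3)$ be the diagonal subalgebra and torus. Let $Y=\diag(i,i,-2i)$, and let $P\in SU(3)$ be a cyclic permutation matrix.

In Table \ref{tab:alg} the variables $X,X'\in\su(2)$ and $s,x,y,z\in\R$ run over all values, while $v\in\R^2$, $\lambda\in\fd^*$ and $\mu\in\R$ are parameters. The subgroups $L\subset\Ad G$ are used in subsection 3.2. The last column gives the labels of \cite{LM}.

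\begin{table}[ht]
\caption{The pairs $(\g,\h)$ and the groups $L$.}\label{tab:alg}
\small
$\begin{array}{rllll}
 & \g & \h & L & \text{label}\\ \hline
1 & \R^7 & 0 & & \text{6i}\\
2 & \su(2)+\R^4 & 0 & & \text{6ii}\\
3 & 2\su(2)+\R & 0 & \text{diagonal } SO(3) & \text{6iii}\\ \hline
4 & 2\su(2)+\R^2 & \R(i,i,v) & & \text{5i}\\
5 & \su(3) & \text{any line in }\fd & \text{centralizer of }\h & \text{5ii}\\
6 & 3\su(2)+\R & \{(X,X,X,0)\} & & \text{2aiii}\\
7 & \su(3)+\R^2 & \su(2) & & \text{2cii}\\
8 & \so(5) & \text{an ideal $\su(2)$ of }\so(4) & SO(4) & \text{2ci}\\
9 & \so(5) & \text{the block }\so(3) & SO(3)\times S_3 & \text{2ai}\\
10 & \so(5) & \so(3)\text{ irreducible on }\R^5 & & \text{2d}\\ \hline
11 & 3\su(2) & \{(xi,yi,zi):x+y+z=0\} & \langle\Ad H^0,\Ad(j,j,j)\rangle & \text{4i}\\
12 & \su(3)+\R & \text{graph of }\lambda:\fd\to\R & \langle D,\Ad P\rangle\text{ if }\lambda=0 & \text{4ii}\\
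13 & \su(3)+\su(2) & \{(X+sY,X)\} & & \text{3aiii}\\
14 & \su(3)+\su(2) & \{(X+sY,3si)\} & & \text{3biii}\\
15 & \ssp(2)+\R & \{(\diag(X,si),\mu s)\} & & \text{3bii}\\
16 & \ssp(2)+\su(2) & \{(\diag(X,X'),X')\} & & \text{1}\\
17 & \su(4) & \su(3) & & \text{8}\\
18 & \g_2+\R & \su(3) & & \text{8}\\
19 & \so(7) & \g_2 & & \text{7}
\end{array}$
\end{table}

\begin{proposition}\label{prop:alg}
The group $H^0$ preserves a definite form on $V$ if and only if $(\g,\h)$ is isomorphic to a pair in Table \ref{tab:alg}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:weights} we must find the pairs with balanced weight triple $(a,b,c)$. Let $\ft\subset\ft'$ be Cartan subalgebras of $\h$ and $\g$. Since $\rho$ is faithful, $a,b,c$ span $\ft^*$. So a balanced triple forces $\dim\ft\le2$. At most one of $a,b,c$ vanishes if $\dim\ft=1$, and none does if $\dim\ft=2$. The space $\ft'/\ft$ lies in the zero weight space of $V$. Its dimension is odd, because the rank and the dimension of a compact Lie algebra have the same parity. Hence $\g$ has rank at most $4$ if $\h$ has rank $1$, and rank $3$ if $\h$ has rank $2$.

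\smallskip
\emph{Rank $0$.} Here $\dim\g=7$, which gives cases 1--3.

\smallskip
\emph{Rank $1$.} If $\h=\R$, then $\dim\g=8$, so $\g$ is $2\su(2)+\R^2$ or $\su(3)$. In the first algebra the line through $(xi,yi,v)$ has triple $(2x,2y,0)$. We need $x=\pm y\neq0$, and conjugation by $j$ changes the sign. This is case 4. In $\su(3)$ the roots $x_1-x_2$, $x_2-x_3$, $x_3-x_1$ have sum zero, so every line qualifies. This is case 5.

If $\h=\su(2)$, then $\dim\g=10$, so $\g$ is $3\su(2)+\R$, $\su(3)+\R^2$ or $\so(5)$. In the first algebra $\h$ is diagonal in two or three factors, since it is not an ideal. In the others it is determined by its representation on $\C^3$ or $\R^5$. The triples, evaluated on a coroot of $\h$, are
\[
\begin{array}{llll}
3\su(2)+\R: & \text{two factors } (2,0,0), & \text{three factors } (2,2,0);\\
\su(3)+\R^2: & \C^3\ \ (2,4,0), & \C^2+\C\ \ (1,1,0);\\
\so(5): & \R^4+\R\ \ (1,1,0), & \R^3+2\R\ \ (2,2,0), & \R^5\ \ (2,4,6).
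\end{array}
\]
The balanced ones are cases 6--10.

\smallskip
\emph{Rank $2$.} Now $\g$ has rank $3$ and dimension at least $9$. If $\g=3\su(2)$, then $\h=\ft$ is a plane in $\{(xi,yi,zi)\}$ with triple $(2x,2y,2z)$. After changes of sign this gives case 11.

If $\g$ is simple, it is $\su(4)$, $\so(7)$ or $\ssp(3)$. By dimension, $\h=\su(3)$ in the first case and $\h=\g_2$ in the others. The faithful $4$-dimensional representations of $\su(3)$ are $\C^3+\C$ and its dual, and the only non-trivial representation of $\g_2$ of dimension at most $7$ is the standard one. This excludes $\ssp(3)$ and gives cases 17 and 19. There $V$ is $\R\oplus\C^3$ or the standard $\g_2$-module, so the triple is balanced.

Otherwise $\g=\fk+\fl$, with $\fk$ simple of rank $2$ and $\fl$ equal to $\R$ or $\su(2)$. If the triple is balanced, a non-zero element of $\h$ acts on $V$ as an operator of rank at least $4$. An element of $\fl$ acts on $\g$ with rank at most $2$. So $\h\cap\fl=0$, and $\h$ is the graph of a homomorphism $f:\h'\to\fl$ with $\h'\subset\fk$ of rank $2$. Such an $\h'$ is the sum of a Cartan subalgebra of $\fk$ and $(\dim\g-9)/2$ root planes, and $V\cong\fk/\h'\oplus\fl$. We write the roots of $\ssp(2)$ as $\pm2x$, $\pm2y$, $\pm x\pm y$. Up to automorphisms the possibilities are as follows.
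\begin{itemize}
\item $\su(3)+\R$. Here $\h'=\fd$, and the triple is balanced for every $f$ (case 12).
\item $\su(3)+\su(2)$. Here $\h'=\su(2)+\R Y$, and $f(X+sY)$ is $X$ or $msi$ with $m\in\R$. For $X=xi$ the triple is $(3s+x,3s-x,2x)$ or $(3s+x,3s-x,2ms)$. The first is balanced (case 13). The second is balanced exactly when $m=\pm3$ (case 14).
\item $\ssp(2)+\R$. The triple is $(x+y,x-y,2y)$ if the root of $\h'$ is long, and $(2x,2y,x+y)$ if it is short. Only the first is balanced, and $f$ is arbitrary (case 15).
\item $\ssp(2)+\su(2)$. Here $\h'\cong2\su(2)$. Its roots are the long ones, since the sum of two orthogonal short roots is a root. The map $f$ is zero or a projection, with triple $(x+y,x-y,0)$ or $(x+y,x-y,2y)$. Only the second is balanced (case 16).
\item $\g_2+\R$. Here $\h'\cong\su(3)$ and $f=0$. The short roots of $\g_2$ do not form a closed subsystem, so $\h'$ has the long roots and $V=\R\oplus\C^3$ (case 18).
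\item $\g_2+\su(2)$. Here $\h'$ would be $\ssp(2)$, but no two roots of $\g_2$ have length ratio $\sqrt2$.\qedhere
\end{itemize}
\end{proof}

\subsection{The components of the isotropy group}

The next lemma does not use the table.

\begin{lemma}\label{lem:orient}
Suppose that $H$ preserves a definite form on $V$.
\begin{enumerate}
\item[(i)] Every element of $H$ acts on $\h$ with determinant $1$.
\item[(ii)] If $\h$ has rank $1$, then $H=H^0C$, where $C$ is the centralizer of $\h$ in $H$.
\item[(iii)] If $\h$ has rank $2$, every element of $H$ centralizing $\ft$ lies in $H^0$.
\item[(iv)] If $\h$ has rank $2$ and is not abelian, then $H$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The determinant on $\g$ is $1$ because $G$ is compact and connected. The determinant on $\g/\h$ is $1$ because $G_2\subset SO(7)$.

(ii) For $\h=\R$ this is (i). For $\h=\su(2)$ every automorphism is inner.

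(iii) The $2$-torus $\rho(\exp\ft)$ is maximal in $G_2$, so it is its own centralizer.

(iv) Each component of $H$ contains an element $n$ preserving $\ft$ and a given system of positive roots of $\h$. These roots define a complex structure on $\h/\ft$ for which $n$ is complex linear, so $n$ preserves the orientation of $\h/\ft$. By (i), $n$ acts on the plane $\ft$ as a rotation. It fixes the sum of the positive roots, which is not zero. So $n$ centralizes $\ft$, and $n\in H^0$ by (iii).
\end{proof}

To define $L$ in case 9, note that the centralizer of the block $\so(3)$ in $SO(5)$ is
\[
\{\diag((\det B)I_3,B):B\in O(2)\}\cong O(2).
\]
We let $S_3\subset O(2)$ be generated by the rotation through $2\pi/3$ and the reflection $\diag(-1,1)$. Wherever Table \ref{tab:alg} gives no $L$, including case 12 with $\lambda\ne0$, we put $L=\Ad H^0$. There the condition $\Ad H\subset L$ says that $H$ is connected.

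\begin{proposition}\label{prop:comp}
Let $(\g,\h)$ be in Table \ref{tab:alg}. Then $H$ preserves a definite form on $V$ if and only if $\Ad H\subset L$ after conjugation by an element of $G$ normalizing $\h$.
\end{proposition}

\begin{proof}
When $L=\Ad H^0$, sufficiency is Proposition \ref{prop:alg}. Lemma \ref{lem:orient}(iv) therefore settles cases 13--19. In each other case we assume that $H$ preserves a definite form and show that $\Ad H\subset L$. Where the table gives an $L$, we then check that $L$ preserves a definite form.

\smallskip
\emph{Cases 1--3.} An element of $H$ has eigenvalues $1,1,1,e^{\pm i\alpha},e^{\pm i\beta}$, where $\alpha,\beta$ are its rotation angles on the $\su(2)$ summands, and a missing summand counts as angle $0$. By \eqref{eq:eigen}, $\cos\alpha=\cos\beta$. So $H$ is trivial in cases 1 and 2. In case 3 the two representations $H\to SO(3)$ have the same character. They are thus conjugate under $O(3)=\pm SO(3)$, hence under $SO(3)$. Conversely, the diagonal $SO(3)$ acts on $V\cong\R\oplus\C^3$ through the real matrices in $SU(3)$.

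\smallskip
In cases 4--10 we write $H=H^0C$ as in Lemma \ref{lem:orient}(ii).

\smallskip
\emph{Cases 4 and 7.} The center of $\g$ gives a plane of fixed vectors in $V$, so $\rho(H)$ lies in a copy of $SU(2)$. Its subgroup $\rho(H^0)$ is a circle or all of $SU(2)$, and so contains its own centralizer in $SU(2)$. Hence $C\subset H^0$.

\smallskip
\emph{Cases 6 and 10.} By Schur's lemma the centralizer of $\h$ in $\Ad G=SO(3)^3$, resp.\ $SO(5)$, is trivial. Hence so is $C$.

\smallskip
\emph{Cases 5 and 8.} In case 5, $H=C$ centralizes $\h$. In case 8, $\h$ acts on $\R^5=\HH\oplus\R$ by left multiplications on $\HH$, so $C$ acts by right multiplications and $\Ad H\subset SO(4)$. Conversely, $L$ is connected in both cases; in case 5 it is $D$ or is isomorphic to $U(2)$. It normalizes $\h$, and its triple on $V$ is $(x_1-x_2,x_2-x_3,x_3-x_1)$, resp.\ $(x+y,x-y,2y)$. So Lemma \ref{lem:weights} applies to $L$.

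\smallskip
\emph{Case 9.} Here $\Ad H=SO(3)\times\Gamma$ with $\Gamma\subset O(2)$ finite, and
\[
V=\Lambda^2\R^2\oplus(\R^3\otimes\R^2)=\R\oplus\C^3 .
\]
The group $SO(3)$ acts by real matrices, the reflection $\diag(-1,1)$ acts as $\sigma$, and the rotation through $\theta$ acts as $(t,z)\mapsto(t,e^{i\theta}z)$. If this rotation lies in $\Gamma$, then \eqref{eq:eigen} gives $e^{3i\theta}=1$. All reflections are conjugate under $SO(2)$, so $\Gamma$ is conjugate into $S_3$. Conversely, $SO(3)\times S_3$ acts through $\langle SU(3),\sigma\rangle\subset G_2$.

\smallskip
\emph{Cases 11 and 12.} No root of $\g$ vanishes on $\h=\ft$. So $\ft'$ is the centralizer of $\h$ in $\g$, and $H$ normalizes it. By Lemma \ref{lem:orient}(i) and (iii), $H/H^0$ embeds in the Weyl group of $\g$ as a subgroup preserving the plane $\h$ and its orientation.

In case 11 the Weyl group consists of the sign changes of $x,y,z$, and only $\pm1$ preserve $\h$. An element of $SO(3)^3$ inducing $-1$ is a triple of half-turns about axes orthogonal to $i$. It is conjugate under $\exp\ft'$ to $\Ad(j,j,j)$. Conversely, on $V=\ft'/\ft\oplus(\C j)^3$ the group $H^0$ acts as $T$, and $\Ad(j,j,j)$ acts as $\sigma$.

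In case 12 the Weyl group permutes the diagonal entries. A transposition preserving $\h\cong\fd$ would reverse its orientation. A $3$-cycle preserves $\h$ only if it fixes $\lambda$, that is, only if $\lambda=0$. As $\Ad H^0=D$, this gives $\Ad H\subset L$. Conversely, let $\lambda=0$, and use the matrix entries in positions $12$, $23$, $31$ to identify $\su(3)/\fd$ with $\C^3$. Then $D$ acts as $T$ and $P$ permutes the coordinates cyclically, so $L$ acts through $SU(3)$.
\end{proof}

\subsection{Classification theorem}

We now collect the results and write out the groups. In Table \ref{tab:grp} the variables $q,q'\in Sp(1)=SU(2)$, $w,w_r\in U(1)$ and $d=\diag(d_1,d_2,d_3)\in T$ run over all values. In each row the integer parameters $k,l,\dots$ have no common divisor, and $k\neq0$. We write $Z(\hat G)$ for the center of $\hat G$.

\begin{table}[ht]
\caption{The groups $K\subset\hat G$.}\label{tab:grp}
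\small
$\begin{array}{rll}
 & \hat G & K\\ \hline
1 & U(1)^7 & \{e\}\\
2 & Sp(1)\times U(1)^4 & \{e\}\\
3 & Sp(1)^2\times U(1) & \text{a finite subgroup of }\{(q,\pm q,w)\}\\ \hline
4 & Sp(1)^2\times U(1)^2 & \{(w^k,w^k,w^l,w^m)\}\\
5 & SU(3) & \text{a closed $1$-dimensional subgroup centralizing its Lie algebra}\\
6 & Sp(1)^3\times U(1) & \{(q,q,q,1)\}\\
7 & SU(3)\times U(1)^2 & SU(2)\\
8 & Sp(2) & Sp(1)\times\Gamma,\quad\Gamma\subset Sp(1)\text{ finite}\\
9 & SO(5) & SO(3)\times\Gamma,\quad\Gamma=\{e\},\ \Z_2,\ \Z_3\text{ or }S_3\text{ inside }S_3\\
10 & SO(5) & SO(3)\text{ irreducible on }\R^5\\ \hline
11 & Sp(1)^3 & K_0=\{(w_1,w_2,w_3):w_1w_2w_3=1\},\ \text{ or }\ \langle K_0,(j,j,j)\rangle\\
12 & SU(3)\times U(1) & \{(d,w):w^k=d_1^ld_2^m\},\ \text{ or }\ \langle T\times\{1\},(P,\zeta)\rangle\text{ with }\zeta^3=1\\
13 & SU(3)\times SU(2) & \{(\diag(wA,w^{-2}),A):A\in SU(2)\}\\
14 & SU(3)\times Sp(1) & \{(\diag(wA,w^{-2}),w^3):A\in SU(2)\}\\
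15 & Sp(2)\times U(1) & \{(\diag(q,w^k),w^l)\}\\
16 & Sp(2)\times Sp(1) & \{(\diag(q,q'),q')\}\\
17 & SU(4) & SU(3)\\
18 & G_2\times U(1) & SU(3)\\
19 & Spin(7) & G_2
\end{array}$
\end{table}

\begin{theorem}\label{thm:main}
Let a compact connected Lie group $G$ act effectively on a $7$-manifold $G/H$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G/H$ admits a $G$-invariant $G_2$-structure.
\item[(b)] The pair $(\g,\h)$ can be identified with one in Table \ref{tab:alg} so that $\Ad H\subset L$.
\item[(c)] $(G,H)\cong(\hat G/Z,\,KZ/Z)$, where $(\hat G,K)$ is in Table \ref{tab:grp} and $Z$ is a finite group with $K\cap Z(\hat G)\subset Z\subset Z(\hat G)$.
\end{enumerate}
Moreover, every pair described in \textup{(c)} is effective.
\end{theorem}

\begin{proof}
Propositions \ref{prop:alg} and \ref{prop:comp} show that (a) and (b) are equivalent. Comparing the tables shows that (c) implies (b). For a pair in (c), $\h$ contains no non-zero ideal of $\g$. So the kernel of the action of $\hat G$ on $\hat G/KZ$ is finite and normal, hence central, and it equals $KZ\cap Z(\hat G)=Z$. This proves the last assertion.

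Assume (b). Write $G=\hat G/Z$, where $\hat G$ is the product of a simply connected group and a torus, and $Z$ is finite and central. Let $\hat H$ be the preimage of $H$. Effectiveness gives $\hat H\cap Z(\hat G)=Z$, so it suffices to show that $\hat H=KZ$ with $K$ in Table \ref{tab:grp}.

The connected groups $K$ in that table are obtained by exponentiating $\h$. The integers $k,l,m$ appear because $\hat H^0$ is closed, which forces $v,\lambda,\mu$ to be rational. In cases 9 and 10, $\hat H^0$ contains the center of $Spin(5)$, so we may replace $\hat G$ by $SO(5)$. If $H$ is connected, then $\hat H=\hat H^0Z$ and we are done. In cases 3, 5, 8 and 9 the table lists, up to conjugacy, all closed subgroups of $\Ad^{-1}(L)$ with Lie algebra $\h$, so we take $K=\hat H$.

Disconnected groups in cases 11 and 12 remain. In case 11, $\hat H$ contains some $(\pm j,\pm j,\pm j)$. Its square $(-1,-1,-1)$ and $K_0\cap Z(\hat G)$ generate $Z(\hat G)$, so $\hat H=\langle K_0,(j,j,j)\rangle$. In case 12, $\hat H^0=T\times\{1\}$ contains the center of $SU(3)$, so $G\cong PSU(3)\times U(1)$. In this group $H$ is generated by $D$ and the class of an element $(P,\zeta)$. The cube $(1,\zeta^3)$ is central, so $\zeta^3=1$.
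\end{proof}

\section{Homogeneous spaces with invariant $\tilde G_2$-structures}

\subsection{Classification theorem}

\begin{theorem}\label{thm:split}
Let a compact connected Lie group $G$ act effectively on a $7$-manifold $G/H$. Then $G/H$ admits a $G$-invariant $\tilde G_2$-structure if and only if it occurs in Theorem \ref{thm:main} and is not one of the following:
\begin{itemize}
\item a space of case 10, 17, 18 or 19;
\item a space of case 9 or 12 for which $3$ divides the order of $H/H^0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split}, a space with an invariant $\tilde G_2$-structure occurs in Theorem \ref{thm:main}, and $V$ has an invariant subspace of dimension $3$. For the excluded spaces there is no such subspace. In cases 10 and 19, $V$ is irreducible. In the others $V=\R\oplus\C^3$, and we claim that $\C^3$ is irreducible over $\R$. This is clear in cases 17 and 18. In case 9, a real subspace invariant under $e^{2\pi i/3}$ is complex, and $\C^3$ is an irreducible complex $SO(3)$-module. In case 12 the three coordinate lines are inequivalent irreducible real $T$-modules, and $P$ permutes them transitively.

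For the remaining spaces it suffices, by Lemma \ref{lem:split}, to place $\rho(H)$ in a subgroup of $G_2$ that has a central involution.
\begin{itemize}
\item In cases 1, 2, 3, 6, and in case 9 with $|\Gamma|\le2$, take $SO(3)\times\langle\sigma\rangle$.
\item In case 11 take $\langle T,\sigma\rangle$, in which $\tau$ is central.
\item In cases 4, 5, 13, 14, 15, and in case 12 with $H$ connected, $H$ has a central circle.
\item In cases 7, 8 and 16, $H$ has a normal subgroup $SU(2)$ acting on $V$ as $\C^2\oplus3\R$. Its unique involution is central in $H$.\qedhere
\end{itemize}
\end{proof}

\subsection{Spaces with no invariant $\tilde G_2$-structure}

\begin{corollary}\label{cor:eleven}
Up to isomorphism, exactly eleven effective pairs $(G,H)$ with $G$ compact and connected admit an invariant $G_2$-structure and no invariant $\tilde G_2$-structure:
\[
\begin{array}{rll}
\text{Case} & G & H\\ \hline
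10 & SO(5) & SO(3)\text{ irreducible on }\R^5\\
17 & SU(4),\ SU(4)/\Z_2,\ PSU(4) & SU(3)\\
18 & G_2\times U(1) & SU(3)\\
19 & Spin(7),\ SO(7) & G_2\\ \hline
9 & SO(5) & SO(3)\times\Z_3,\ \ SO(3)\times S_3\\
12 & PSU(3)\times U(1) & \langle D,(\Ad P,\zeta)\rangle,\quad\zeta=1\text{ or }e^{2\pi i/3}
\end{array}
\]
\end{corollary}

\begin{proof}
List the possible groups $Z$ in Theorem \ref{thm:main}(c) for the exceptions in Theorem \ref{thm:split}. In case 18 all choices give isomorphic pairs. The pairs of case 12 were found at the end of the proof of Theorem \ref{thm:main}. Inversion in $U(1)$ exchanges $\zeta$ and $\bar\zeta$, and $H$ lies in the commutator subgroup of $G$ only when $\zeta=1$.
\end{proof}

\begin{remark}
a) The first seven pairs are those displayed in \cite[Theorem 4.2.1]{LM}. The last four appear in neither table of \cite{LM}. They are lost in \cite[Proposition 4.1.1]{LM}, where it is argued that $\rho(H)$ lies in $SO(4)\subset G_2$ whenever $\rho(H^0)$ does. In cases 9 and 12, however, $H^0$ preserves several $3$-planes, and $H$ can permute them without fixing any. We do not claim that the manifolds are new. For example, $SO(5)/(SO(3)\times\Z_3)$ is the circle bundle of the canonical bundle of the quadric in $\C P^4$.

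b) The families of Lie algebras in Table \ref{tab:alg} match those of \cite{LM}, but there are further differences within the families. For instance, family 3biii of \cite{LM} has a free slope, whereas only the slope in case 14 gives an invariant structure. Also, some central quotients allowed by Theorem \ref{thm:main}(c), such as $(U(3)\times U(1))/SU(2)$ in case 7, are not displayed in \cite{LM}.
\end{remark}

\end{document}
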